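\documentclass[10pt,final]{IEEEtran}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage[cmex10]{amsmath}
\usepackage{cite}

\newcommand{\F}[1]{\mathbb{F}_{#1}}
\newcommand{\Fp}{\F{p}}
\newcommand{\softO}{\widetilde{O}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\mult}{mult}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}

\begin{document}

\title{Decoding Quadratic Residue Codes\\ Beyond Half the Square-Root Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A deterministic polynomial-time decoder for the quadratic residue (QR) codes of prime length $p$ in characteristic two is given. For binary QR codes it corrects $t$ errors whenever $2t^2<p$, about $\sqrt2$ times the largest radius previously reached in polynomial time. With at most one error fewer it needs $O(p^{2.19})$ operations, against the previous $O(p^{4.5})$. For quaternary QR codes it corrects $(1.06\ldots-o(1))\sqrt p$ errors, which is more than the square-root bound itself. For the binary double circulant QR codes of length $2p$ it corrects $(\sqrt2-o(1))\sqrt p$ errors. All three results come from one key equation. It recovers a set $T\subseteq\Fp$ of size at most $\tau$ from the Legendre symbols of $\prod_{i\in T}(x-i)$, of which $\nu$ may be wrong, provided that $\tau+2\sqrt\nu+3\le\sqrt{p/2}$.
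\end{abstract}

\section{Introduction}\label{sec_intro}
\IEEEPARstart{M}{ost} algebraic decoders of cyclic codes rely on an additive pattern in the defining set. The Bose--Chaudhuri--Hocquenghem (BCH) bound~\cite{Hoc,BRC} uses an interval, and the bounds of Hartmann and Tzeng~\cite{HT}, Roos~\cite{Roos} and van Lint and Wilson~\cite{vLW} use sums of sets. Zeh, Wachter-Zeh and Bezzateev~\cite{ZWB} match the defining set to the power series of a rational function and obtain both a bound and a decoder.

Quadratic residue (QR) codes are the classical family for which such patterns are too short. Their distance is at least $\sqrt p$ for a multiplicative reason, and for decades decoders were found one length at a time or by Gr\"obner bases~\cite{FT,ABF}. The running example of~\cite{ZWB} is the QR code of length $17$.

Helleseth~\cite{Hel} related QR codes to Legendre symbols of polynomials. Kopparty~\cite{Kop} turned Stepanov's method~\cite{Ste} into an algorithm that recovers a polynomial of degree $o(\sqrt q)$ over $\F q$ from noisy values of its quadratic character. Gaborit and Lebacque~\cite{GL} then gave a polynomial-time decoder for binary QR and generalized QR codes of length $q$. It corrects $\lfloor(\sqrt q-1)/2\rfloor$ errors with $O(q^{9/2})$ operations. They point out that this radius is optimal uniformly over prime powers, because the square-root bound is attained when $q$ is a square.

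We show that it is not the limit for the cyclic codes, that is, for prime length. The rational function of~\cite{ZWB} is replaced by the square root of a rational function, expanded in powers of $X^p-X$. This gives a key equation whose solutions have a point of high multiplicity exactly at the error positions. Table~\ref{tab_main} lists the resulting radii. We know of no earlier polynomial-time decoder with radius of order $\sqrt p$ for its last two families.

\begin{table}[htb]
\caption{Leading constant $c$ of the radius $c\sqrt p$}
\label{tab_main}
\centering
\begin{tabular}{l|c|c|c}
Code & Half the bound & Decoder & This\\
     & of Theorem~\ref{thm_known} & of \cite{GL} & paper\\ \hline\hline
Binary QR & $1/2$ & $1/2$ & $1/\sqrt2$\\
Quaternary QR & $1/2$ & -- & $3/(2\sqrt2)$\\
Double circulant QR & $1$ & -- & $\sqrt2$
\end{tabular}
\end{table}

Two ideas are taken from~\cite{Kop}. One is to solve linearly for a polynomial of high degree whose derivatives behave like polynomials of low degree on $\Fp$. The other is to cancel wrong values by a multiplier of the same kind. The use of Legendre symbols to decode QR codes is due to~\cite{GL}, building on~\cite{Hel}. What we add is the local analysis at an error position (Lemmas~\ref{lem_gap} and~\ref{lem_mult}). It yields the larger radius and an explicit trade-off between degree and noise, and it requires no factorization.

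The limits of the result should be stated plainly. We do not pass the order $\sqrt p$, so for binary codes the gain in radius over~\cite{GL} is a constant factor. QR codes over fields of odd characteristic are not covered.

Section~\ref{sec_prelim} describes the codes and their syndromes. Section~\ref{sec_principle} contains the local analysis, and Section~\ref{sec_classes} derives distance bounds from it. The key equation and the decoder are given in Section~\ref{sec_decoding}. Section~\ref{sec_conclusion} concludes.

\section{Preliminaries}\label{sec_prelim}
\subsection{QR Codes and Legendre Symbols}
Let $p\ge5$ be a prime and $\kappa=(p-1)/2$. For $T\subseteq\Fp$ put
\[
\Lambda_T=\prod_{i\in T}(X-i),\qquad F_T=\Lambda_T^{\kappa}\in\Fp[X].
\]
For $x\in\Fp\setminus T$, the value $F_T(x)=\pm1$ is the Legendre symbol of $\Lambda_T(x)$.

Words are functions on $\Fp$, and $*$ denotes cyclic convolution. Let $\theta$ be the binary word supported on the quadratic nonresidues. The Legendre symbol is multiplicative, so every binary word $e$ with support $T$ satisfies
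\begin{equation}\label{eq_legendre}
(-1)^{(\theta*e)(x)}=F_T(x),\qquad x\notin T .
\end{equation}

Let $\zeta$ be a primitive $p$th root of unity in characteristic two, and put $\hat c(k)=\sum_x c(x)\zeta^{kx}$. A word $c$ is constant if and only if $\hat c(k)=0$ for all $k\ne0$. With $\gamma=\hat\theta(1)$ we have
\begin{equation}\label{eq_thetahat}
\hat\theta(k)=\gamma+\theta(k)\quad(k\neq0),\qquad \gamma^2=\gamma+\theta(2).
\end{equation}
Thus $\gamma\in\F2$ if $p\equiv\pm1\pmod 8$, and $\gamma\in\F4\setminus\F2$ otherwise.

\begin{definition}[The Codes]
The QR code $\mathcal Q_p$ consists of the words $c$ over $\F2(\gamma)$ with $\hat c(k)=0$ for all nonresidues $k$. It is cyclic of dimension $(p+1)/2$, binary for $p\equiv\pm1\pmod8$ and quaternary for $p\equiv\pm3\pmod 8$. In the second case, the double circulant QR code is the binary $[2p,p]$ code
\[
\mathcal D_p=\{(c,\theta*c): c\in\F2^{\,p}\}.
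\]
\end{definition}

\begin{definition}[Sign Pattern]\label{def_pattern}
A function $\sigma:\Fp\to\{\pm1\}$ is a \emph{$\nu$-noisy sign pattern of $T$} if, for some $\varepsilon\in\{\pm1\}$, we have $\sigma(x)=\varepsilon F_T(x)$ for all but at most $\nu$ points $x\in\Fp\setminus T$.
\end{definition}

\begin{lemma}[Syndromes]\label{lem_syn}
Let $r$ be the sum of a codeword and an error $e$.
\begin{enumerate}
\item[a)] For binary $\mathcal Q_p$, the function $(-1)^{\theta*r+\gamma r}$ is a $0$-noisy sign pattern of $\supp e$.
\item[b)] For quaternary $\mathcal Q_p$, let $\lambda:\F4\to\F2$ be nonzero and $\F2$-linear. Put $T_\lambda=\supp\lambda(e)$ and $\sigma_\lambda=(-1)^{\lambda(\theta*r+\gamma r)}$. For some sign $\varepsilon$, the function $\sigma_\lambda$ equals $\varepsilon F_{T_\lambda}$ outside $\supp e$ and $-\varepsilon F_{T_\lambda}$ on $\supp e\setminus T_\lambda$. One of the three choices of $\lambda$ has $|T_\lambda|\le\frac23|\supp e|$.
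\item[c)] For $\mathcal D_p$, write $r=(r_1,r_2)$, $e=(e_1,e_2)$ and $E_j=\supp e_j$. Put $z_1=\theta*r_1+r_2$ and $z_2=\theta*z_1+z_1$. Then
\begin{equation}\label{eq_dc}
z_1=\theta*e_1+e_2,\quad z_2=\theta*e_2+e_2+e_1+\mathrm{const}.
\end{equation}
For $j=1,2$, the function $(-1)^{z_j}$ is an $|E_{3-j}|$-noisy sign pattern of $E_j$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
By~\eqref{eq_thetahat}, the transform of $\theta*c+\gamma c$ at $k\ne0$ is $\theta(k)\hat c(k)$. So this word is constant for $c\in\mathcal Q_p$, and
\[
\theta*r+\gamma r=\theta*e+\gamma e+\mathrm{const}.
\]
Now a) follows from~\eqref{eq_legendre}.

For b), note that $\lambda(\theta*e)=\theta*\lambda(e)$. If $e(x)\neq0$ and $\lambda(e(x))=0$, then $\lambda(\gamma e(x))=1$, because $\gamma\notin\F2$. With~\eqref{eq_legendre} this gives the values of $\sigma_\lambda$. Each nonzero element of $\F4$ is annihilated by exactly one $\lambda$, so $\sum_\lambda|T_\lambda|=2|\supp e|$.

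For c), equation~\eqref{eq_thetahat} gives $\hat\theta(k)^2+\hat\theta(k)=1$ for $k\ne0$. Hence $(\theta*\theta+\theta)*e_1$ differs from $e_1$ by a constant. This proves~\eqref{eq_dc}, and~\eqref{eq_legendre} gives the rest.
\end{IEEEproof}

\subsection{Known Results}
\begin{theorem}[Known Bounds]\label{thm_known}
The minimum distance of $\mathcal Q_p$ is at least $\sqrt p$, and it is odd if the code is binary~\cite[Sec.~6.6]{HP}. The minimum distance of $\mathcal D_p$ is at least $(2-o(1))\sqrt p$~\cite{HV}.
\end{theorem}
Of this theorem, our proofs use only the oddness.

For the running time we use the following result. Let $\omega<2.38$ be a feasible exponent of matrix multiplication, and let $\softO$ hide logarithmic factors. For a shift $\delta\in\mathbb Z^k$, the shifted degree of $v\in\Fp[X]^k$ is $\max_j(\deg v_j+\delta_j)$. A basis $v^{(1)},\dots,v^{(k)}$ of a module is \emph{reduced} if the shifted degree of every combination $\sum_l q_lv^{(l)}$ is the maximum of the shifted degrees of its terms.

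\begin{theorem}[Neiger~\cite{Nei}]\label{thm_neiger}
Let $g\in\Fp[X]$ have degree $\Delta\ge k$, and let $f_1,\dots,f_k$ have degree less than $\Delta$. For any shift, a reduced basis of the module $\{v:\sum_j v_jf_j\equiv0\bmod g\}$ can be computed deterministically with $\softO(k^{\omega-1}\Delta)$ operations in $\Fp$.
\end{theorem}

\subsection{The Legendre Symbol as a Power Series}
Put $W=X^p-X$. The binomial series with exponent $1/2$ has coefficients in $\mathbb Z[1/2]$, so we can define
\begin{equation}\label{eq_S}
S_T=\prod_{i\in T}\Bigl(1+\frac{Y}{X-i}\Bigr)^{1/2}=\sum_{k\ge0}s_k(X)Y^k
\end{equation}
in $\Fp(X)[[Y]]$. Here $s_k$ is a form of degree $k$ in the functions $1/(X-i)$, $i\in T$. Moreover, $W/(X-i)=(X-i)^{p-1}-1$. This has two consequences:
\begin{itemize}
\item $s_kW^k$ is a polynomial of degree at most $k(p-1)$;
\item for $k\le M$, the function $\Lambda_T^Ms_k$ is a polynomial of degree at most $|T|M-k$.
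\end{itemize}

\begin{lemma}[Local Expansion]\label{lem_local}
For $x\in\Fp\setminus T$ we have $F_T=F_T(x)\,S_T(X,W)$ in $\Fp[[X-x]]$.
\end{lemma}
\begin{IEEEproof}
The series $S_T(X,W)$ converges because $W(x)=0$. Both $F_T/F_T(x)$ and $S_T(X,W)$ have constant term $1$ and square $\Lambda_T^{p-1}$. Such a square root is unique.
\end{IEEEproof}

For $G\in\Fp[X,Y]$, we write $\deg G$ for the total degree. We write $\mult_x G$ for the least total degree of a monomial $(X-x)^lY^j$ that occurs in $G$, with $\mult_x0=\infty$. It is additive on products.

\section{Roots Represented by Multiplicities}\label{sec_principle}
\begin{definition}[Admissible Parameters]\label{def_adm}
Let $\tau\ge1$, $\nu\ge0$ and $J\ge0$ be integers, with $J\geq1$ if $\nu>0$. Put
\[
m=\tau+4J,\qquad M=m+1,\qquad h=\tau M+a,
\]
where $a=0$ if $J=0$, and $a=\lfloor\nu M/J\rfloor+J$ otherwise. The pair $(\tau,\nu)$ is \emph{admissible} if, for some such $J$,
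\begin{equation}\label{eq_adm}
m<\kappa\qquad\text{and}\qquad 2h<p+m .
\end{equation}
\end{definition}
An admissible pair always comes with a fixed choice of $J$. Since $h\ge4\nu$, it satisfies $\nu<p$.

\begin{lemma}[Sufficient Conditions]\label{lem_suff}
The pair $(\tau,0)$ is admissible if $2\tau^2+\tau<p$. The pair $(\tau,\nu)$ is admissible if
\begin{equation}\label{eq_tradeoff}
\tau+2\sqrt\nu+3\le\sqrt{p/2}.
\end{equation}
In both cases $M=O(\sqrt p)$.
\end{lemma}
\begin{IEEEproof}
For the first claim take $J=0$. This also covers $\nu=0$ in the second claim. For $\nu\ge1$, take $J=\lceil\sqrt\nu/2\rceil$ and put $\rho=\tau+2\sqrt\nu$. Then $M<\rho+5$ and $h\le\rho M+J$. As $m\geq 2J$,
\[
2h-m<2\rho(\rho+5)<2(\rho+3)^2\le p .
\]
Finally, $m<\rho+4<(\rho+3)^2-\frac12\le\kappa$.
\end{IEEEproof}

Wrong values will be cancelled by the following multipliers.

\begin{lemma}[Multipliers]\label{lem_eraser}
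Let $(\tau,\nu)$ be admissible, and let $N\subseteq\Fp$ with $|N|\le\nu$. For every $x\in\Fp$ there is an $A_x\in\Fp[X,Y]$ such that
\begin{enumerate}
\item $\deg A_x\le a$ and $\deg A_x(X,W)\le a+J(p-1)$,
\item $\mult_xA_x\le J$,
\item $(X-z)^M$ divides $A_x(X,W)$ for all $z\in N$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
If $J=0$, then $N$ is empty and $A_x=1$ will do. Otherwise consider the polynomials of degree at most $\lfloor\nu M/J\rfloor$ in $X$ and less than $J$ in $Y$. They form a space of dimension greater than $\nu M$. Hence some nonzero $A$ in this space satisfies the at most $\nu M$ linear conditions in 3).

Divide $A$ by the largest power of $X-x$ that divides it, and call the quotient $A'$. Then $A'(x,Y)$ is nonzero of degree less than $J$, so $\mult_xA'<J$. Put $A_x=(X-x+Y)A'$. It has total degree at most $a$ and degree at most $J$ in $Y$, which gives 1), and 2) is clear. We have $A_x(X,W)=(X-x)^pA'(X,W)$. So 3) holds for $z=x$, and for $z\ne x$ it is inherited from $A$.
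\end{IEEEproof}

The next lemma is where we need $p$ to be a prime rather than a prime power.

\begin{lemma}[No Long Gaps]\label{lem_gap}
Let $0\le n,\mu\le\kappa$, and let $P\in\Fp[y]$ be nonzero of degree at most $\mu$. Then the coefficients of $y^n,\dots,y^{n+\mu}$ in $P(y)(1+y)^{-1/2}$ are not all zero.
\end{lemma}
\begin{IEEEproof}
Write $P=\sum_{l\le\mu}\pi_l(1+y)^l$. The $n$th derivative of the series is $(1+y)^{-n-1/2}Q(y)$, where
\[
Q=\sum_{l\le\mu}\pi_l\,(1+y)^l\prod_{j=1}^{n}\frac{2l-2j+1}{2}.
\]
Each numerator is odd and less than $p$ in absolute value. So $Q$ is nonzero of degree at most $\mu$. If the $\mu+1$ coefficients vanished, then $y^{\mu+1}$ would divide $Q$, which is impossible.
\end{IEEEproof}

We can now prove the lemma on which both the bounds and the decoder rest.

\begin{lemma}[Multiplicity at a Root]\label{lem_mult}
Let $T\subseteq\Fp$ be nonempty, and let $0\le n\le m'<\kappa$ and $h'\ge0$ be integers. Let $U\in\Fp[X]$ and $G\in\Fp[X,Y]$, with $\deg G\le h'$, satisfy
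\begin{enumerate}
\item $F_T(x)\,U\equiv G(X,W)\bmod (X-x)^{m'+1}$ for every $x\in\Fp\setminus T$,
\item $\deg U+\kappa|T|\le h'+n(p-1)$,
\item $h'+|T|(m'+1)<p+m'$.
\end{enumerate}
Then $\mult_iG>m'-n$ for every $i\in T$.
\end{lemma}
\begin{IEEEproof}
Write $G=\sum_jg_j(X)Y^j$. For $n\le k\le m'$ put
\[
G_k=\sum_{j+l\le k}g_js_lW^{j+l}.
\]
This is $GS_T$, truncated after $Y^k$ and evaluated at $Y=W$. Since $\deg g_j\le h'-j$, it is a polynomial of degree at most $h'+k(p-1)$. By 2), the same bound holds for $UF_T$.

By 1) and Lemma~\ref{lem_local}, the difference $UF_T-G_k$ vanishes to order at least $k+1$ at each of the $p-|T|$ points outside $T$. Since $|T|\ge1$, condition 3) remains true when $m'$ is replaced by $k$. It then says that
\[
(k+1)(p-|T|)>h'+k(p-1).
\]
Therefore
\begin{equation}\label{eq_identity}
UF_T=G_k\qquad\text{for } n\le k\le m'.
\end{equation}

Now let $i\in T$ and suppose that $\mu=\mult_iG\le m'-n$. Substitute $X=i+u$ and $Y=uy$. Then $u^{-\mu}G\equiv P(y)\bmod u$, where $P$ is nonzero of degree at most $\mu$. In~\eqref{eq_S}, the factor belonging to $i$ becomes $(1+y)^{1/2}$, and every other factor is congruent to $1$ modulo $u$. Hence, in $\Fp[[u,y]]$,
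\[
u^{-\mu}GS_T\equiv P(y)(1+y)^{1/2}=:\sum_jc_jy^j\pmod u .
\]
To obtain $G_k$ we truncate after $y^k$ and put $y=W/u=u^{p-1}-1$. Thus
\[
u^{-\mu}G_k\equiv\sum_{j\le k}(-1)^jc_j\pmod u .
\]
The left side of~\eqref{eq_identity} is divisible by $u^\kappa$, and $\kappa>\mu$. So this alternating sum is zero for $n\le k\le m'$. Up to sign, it is the coefficient of $y^k$ in $P(y)(1+y)^{-1/2}$. We have found at least $\mu+1$ consecutive zero coefficients starting at $y^n$, contrary to Lemma~\ref{lem_gap}.
\end{IEEEproof}

\begin{theorem}[Both Signs Occur]\label{thm_signs}
Let $(\tau,\nu)$ be admissible and $|T|\le2\tau$. If a constant function is a $\nu$-noisy sign pattern of $T$, then $T$ is empty.
\end{theorem}
\begin{IEEEproof}
We have $F_T=\varepsilon$ outside $T\cup N$, where $|N|\le\nu$. Suppose that $i\in T$, and take $A_i$ from Lemma~\ref{lem_eraser}. Apply Lemma~\ref{lem_mult} with
\[
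G=A_i,\quad U=\varepsilon A_i(X,W),\quad h'=a,\quad n=\tau+J
\]
and $m'=m$. Condition 1) holds on $N$ because both sides vanish there to order $M$, and it is clear elsewhere. Condition 2) follows from Lemma~\ref{lem_eraser}. Condition 3) follows from $a+2\tau M\le2h$ and~\eqref{eq_adm}. We obtain $\mult_iA_i>3J$, a contradiction.
\end{IEEEproof}

\section{On the Distance of Three Classes of Codes}\label{sec_classes}
\begin{definition}[Designed Radius]\label{def_radius}
An integer $t\ge1$ is a \emph{designed radius}
\begin{enumerate}
\item[a)] for binary $\mathcal Q_p$, if $2t^2<p$;
\item[b)] for quaternary $\mathcal Q_p$, if $(\lceil2t/3\rceil,2t)$ is admissible;
\item[c)] for $\mathcal D_p$, if $(\lceil t/2\rceil,2t)$ is admissible.
\end{enumerate}
\end{definition}
By~\eqref{eq_tradeoff}, there are designed radii of size
\[
\tfrac32\sqrt{p/2}-O(p^{1/4})\quad\text{and}\quad\sqrt{2p}-O(p^{1/4})
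\]
in cases b) and c), respectively.

\begin{theorem}[Minimum Distance]\label{thm_dist}
In each case, the minimum distance $d$ satisfies $d\ge2t+1$ for every designed radius $t$.
\end{theorem}
\begin{IEEEproof}
Suppose that $e$ is a nonzero codeword of minimum weight $d\le2t$. We apply Lemma~\ref{lem_syn} to $r=e+e=0$, so that all its sign patterns are constant.

a) With $T=\supp e$ we have $F_T=\varepsilon$ outside $T$. Since $d$ is odd, $|T|\le2t-1$. Take $U=\varepsilon$, $G=1$, $h'=0$ and $n=m'=t$ in Lemma~\ref{lem_mult}. We have $t<\kappa$, and 3) holds because $(2t-1)(t+1)<p+t$. The conclusion $\mult_i1>0$ is false.

b) Choose $\lambda$ with $|T_\lambda|\le4t/3$. By Theorem~\ref{thm_signs}, $T_\lambda$ is empty. So the constant $\sigma_\lambda$ equals $\varepsilon$ outside $\supp e$ and $-\varepsilon$ on it. This is impossible, since $0<d\le2t<p$.

c) The smaller of $E_1$ and $E_2$ has size at most $t$, so it is empty by Theorem~\ref{thm_signs}. If $e_1=0$, then $e_2=0$. If $e_2=0$, then $e_1$ is constant by~\eqref{eq_dc}, and hence zero because $2t<p$. In both cases $e=0$, a contradiction.
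\end{IEEEproof}

We do not claim the estimate in case a) as new. The range of degrees up to about $\sqrt{2p}$ already appears in the bounds of Korobov~\cite{Kor} and Mit'kin~\cite{Mit} on Legendre sums. The theorem is included because it makes the output of the decoder unique. Table~\ref{tab_small} shows the designed radius for short binary codes. It equals the true correction capability for $p=17$, $23$, $31$, $41$, $71$, $73$ and $113$.

\begin{table}[htb]
\caption{Number of correctable errors in binary QR codes\\ (true distances from \cite[Sec.~6.6]{HP})}
\label{tab_small}
\centering
\setlength{\tabcolsep}{3.2pt}
\begin{tabular}{l|*{12}{c}}
$p$ &17&23&31&41&47&71&73&79&89&97&103&113\\ \hline\hline
$\lfloor(\sqrt p-1)/2\rfloor$ &1&1&2&2&2&3&3&3&4&4&4&4\\
This paper &2&3&3&4&4&5&6&6&6&6&7&7\\
$(d-1)/2$ &2&3&3&4&5&5&6&7&8&7&9&7
\end{tabular}
\end{table}

\section{Key Equation and Decoding Algorithm}\label{sec_decoding}
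Let $(\tau,\nu)$ be admissible and let $\sigma:\Fp\to\{\pm1\}$ be given. Let $R\in\Fp[X]$ be the polynomial of degree less than $p$ that interpolates $\sigma$. Put $D=h+(\tau+2J)\kappa$. The \emph{key equation} for the unknowns $\Omega\in\Fp[X]$ and $B=\sum_{j=0}^mb_j(X)Y^j$ is
\begin{equation}\label{eq_key}
\begin{split}
&\Omega\equiv R^p\,B(X,W)\pmod{W^M},\\
&\deg B\le h,\qquad \deg\Omega\le D .
\end{split}
\end{equation}
It is linear over $\Fp$. Since $R^p\equiv\sigma(x)\bmod(X-x)^p$ and $M\le p$, the congruence is equivalent to
\begin{equation}\label{eq_keylocal}
\Omega\equiv\sigma(x)B(X,W)\bmod(X-x)^M\quad\text{for all }x\in\Fp.
\end{equation}
We do not need the solution to be unique.

\begin{theorem}[Error Location]\label{thm_locate}
Let $\sigma$ be a $\nu$-noisy sign pattern of a set $T$ with $|T|\le\tau$. Then a point $x\in\Fp$ belongs to $T$ if and only if $\mult_xB>J$ for every solution $(\Omega,B)$ of~\eqref{eq_key}.
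\end{theorem}
\begin{IEEEproof}
We have $\sigma=\varepsilon F_T$ outside $T\cup N$, where $|N|\le\nu$. Let the $A_x$ be the multipliers of Lemma~\ref{lem_eraser} for $N$.

First let $i\in T$, and let $(\Omega,B)$ be any solution. Apply Lemma~\ref{lem_mult} with
\[
G=A_iB,\qquad U=\varepsilon A_i(X,W)\,\Omega,
\]
and with $h'=h+a$, $n=\tau+2J$ and $m'=m$. Outside $T\cup N$, condition 1) follows from~\eqref{eq_keylocal}. On $N$, both sides vanish to order $M$. Condition 2) holds because
\begin{align*}
\deg U+\kappa|T|&\le a+J(p-1)+D+\kappa\tau\\
&=h'+n(p-1).
\end{align*}
Condition 3) holds because $h'+\tau M=2h<p+m$. Hence $\mult_i(A_iB)>2J$, and so $\mult_iB>J$.

Now let $x\notin T$. We construct a solution with $\mult_xB\le J$. Put $B^*=\Lambda_T^M\sum_{k\le m}s_kY^k$, a polynomial of total degree at most $\tau M$. Let $B$ be the remainder of $A_xB^*$ modulo $Y^M$, and let
\[
\Omega=\varepsilon A_x(X,W)\Lambda_T^MF_T .
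\]
Then $\deg B\le a+\tau M=h$ and $\deg\Omega\le D$. Moreover,
\[
B(X,W)\equiv A_x(X,W)\,\Lambda_T^M\sum_{k\le m}s_kW^k\pmod{W^M},
\]
and the sum on the right is a polynomial. So at the points of $T\cup N$, both sides of~\eqref{eq_keylocal} vanish to order $M$. At all other points, \eqref{eq_keylocal} follows from Lemma~\ref{lem_local}. Thus $(\Omega,B)$ is a solution.

Finally, $B^*(x,0)=\Lambda_T(x)^M\ne0$, so $\mult_x(A_xB^*)\le J$. Reduction modulo $Y^M$ keeps all monomials of total degree at most $J$, since $J<M$. Therefore $\mult_xB\le J$.
\end{IEEEproof}

For $\nu=J=0$, the theorem says that the error positions are the common zeros in $\Fp$ of the polynomials $b_0$. The general procedure is Algorithm~1.

\medskip
\noindent\fbox{\parbox{0.95\columnwidth}{
\textbf{Algorithm 1: Error Location}

\smallskip
\textbf{Input:} $\sigma:\Fp\to\{\pm1\}$ and an admissible pair $(\tau,\nu)$.
\begin{enumerate}
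\item Compute $R$ and $R^pW^j\bmod W^M$ for $0\le j\le m$.
\item Compute a reduced basis of the module of all vectors $(b_0,\dots,b_m,\Omega)$ that satisfy the congruence in~\eqref{eq_key}, for the shift $(-h,1-h,\dots,m-h,-D)$.
\item Keep the basis vectors of shifted degree at most $0$. For $0\le j\le J$, let $\Gamma_j$ be the greatest common divisor of their entries $b_j$ (zero if none is kept).
\end{enumerate}
\textbf{Output:} the set $L$ of all $x\in\Fp$ such that $(X-x)^{J+1-j}$ divides $\Gamma_j$ for $0\le j\le J$.
}}
\medskip

\begin{lemma}[Correctness of Algorithm 1]\label{lem_algo}
Under the hypothesis of Theorem~\ref{thm_locate}, Algorithm~1 returns $L=T$. For the parameters of Lemma~\ref{lem_suff}, it uses $\softO(p^{1+\omega/2})$ operations on every input.
\end{lemma}
\begin{IEEEproof}
The solutions of~\eqref{eq_key} are the vectors of shifted degree at most $0$ in the module. As the basis is reduced, they are $\Fp[X]$-combinations of the vectors kept in Step~3, and those vectors are themselves solutions. The condition $\mult_xB>J$ means that $(X-x)^{J+1-j}$ divides $b_j$ for all $j\le J$, and it is preserved by such combinations. So $L=T$ by Theorem~\ref{thm_locate}.

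We have $J<M=O(\sqrt p)$ and $h<p$. With fast polynomial arithmetic, Step~1 costs $\softO(p^2)$ operations. Step~2 is Theorem~\ref{thm_neiger} with $k=M+1$ and $\Delta=Mp$, and costs $\softO(M^\omega p)$. Step~3 needs $O(MJ)$ greatest common divisors of polynomials of degree less than $p$. The output is found by $J+1$ remainder trees of size $O(Jp)$. Both cost $\softO(p^2)$.
\end{IEEEproof}

Gaussian elimination on~\eqref{eq_key} also runs in polynomial time, so Theorem~\ref{thm_neiger} is needed only for the exponent.

\begin{theorem}[Decoding]\label{thm_decode}
For each of the three families and every designed radius $t$, all error patterns of weight at most $t$ are corrected by a deterministic polynomial-time algorithm. It needs $\softO(p^{1+\omega/2})$ operations
\begin{itemize}
\item for binary $\mathcal Q_p$, when $2t^2+t<p$;
\item for quaternary $\mathcal Q_p$ and for $\mathcal D_p$, when the pair in Definition~\ref{def_radius} satisfies~\eqref{eq_tradeoff}.
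\end{itemize}
In the remaining binary case it needs $p+1$ times as many.
\end{theorem}
\begin{IEEEproof}
In each case we produce a short list of candidates that contains the true error. We return a candidate $e$ of weight at most $t$ for which $r-e$ is a codeword. By Theorem~\ref{thm_dist} there is only one such $e$.

a) If $2t^2+t<p$, then $(t,0)$ is admissible. By Lemmas~\ref{lem_syn} and~\ref{lem_algo}, Algorithm~1 returns the support of the error. If only $2t^2<p$ holds, then $\tau=t-1$ satisfies $2\tau^2+\tau<p$. We run the decoder for $\tau$ errors on $r$ and on the $p$ words at distance one from $r$. (For $\tau=0$ this is a membership test.) One of these words is within distance $\tau$ of the transmitted codeword.

b) Run Algorithm~1 with the pair $(\lceil2t/3\rceil,2t)$ on each of the three functions $\sigma_\lambda$. For a $\lambda$ with $|T_\lambda|\le2t/3$, it returns $L=T_\lambda$. Outside $L$, the function $\sigma_\lambda F_L$ takes one value on $\supp e\setminus L$ and the opposite value at the remaining points, by Lemma~\ref{lem_syn}. The remaining points are the majority, since $2t<p$. This determines $\supp e$. The error values solve a linear system with at most $p$ equations and $t$ unknowns, and they are unique because $d>t$. Trials that give more than $t$ positions are discarded.

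c) Run Algorithm~1 with the pair $(\lceil t/2\rceil,2t)$ on $(-1)^{z_1}$ and on $(-1)^{z_2}$. At least one $E_j$ has size at most $t/2$, and the corresponding run returns it. By~\eqref{eq_dc}, $e_1$ determines $e_2$, and $e_2$ determines $e_1$ up to a constant word. This gives three candidates.

Apart from the calls to Algorithm~1, each trial costs $\softO(p^2)$ operations.
\end{IEEEproof}

\begin{example}[The Binary $\lbrack17,9,5\rbrack$ Code]
Take $p=17$, $\tau=2$ and $\nu=J=0$. Then $m=2$, $h=6$ and $D=22$, and~\eqref{eq_key} has $41$ unknowns and $51$ equations. Suppose that the errors are at $T=\{1,16\}$, so that $\Lambda=\Lambda_T=X^2-1$. Then
\[
S_T=1+\frac{X}{\Lambda}Y-\frac{1}{2\Lambda^2}Y^2+\cdots,
\]
and the solution constructed in the proof of Theorem~\ref{thm_locate} is
\[
B=\Lambda^3+X\Lambda^2Y+8\Lambda Y^2,\qquad\Omega=\varepsilon\Lambda^{11}.
\]
Its first entry $b_0=\Lambda^3$ vanishes only at $1$ and $16$. By the same theorem, the first entry of every solution vanishes at both points. So both errors are located.
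\end{example}

\section{Conclusion}\label{sec_conclusion}
A single linear key equation locates the roots of a split square-free polynomial over $\Fp$ from noisy Legendre symbols throughout the range $\tau+2\sqrt\nu+3\le\sqrt{p/2}$. It decodes binary and quaternary QR codes beyond half the square-root bound, and double circulant QR codes beyond half the Helleseth--Voloch bound, in close to quadratic time.

Two problems remain open. The first is to correct a number of errors that grows faster than $\sqrt p$. The second is to decode QR codes in odd characteristic, where the syndrome is no longer a character value.

\end{document}
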